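\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[theorem]{Remark}
\numberwithin{equation}{section}

\title[On products of three reflections and the absolute order]{On products of three reflections and intervals of length three in the absolute order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note contains a short proof of Gobet's theorem that, in every Coxeter group, the intervals of length $3$ of the absolute order are lattices. The argument starts from the Coxeter presentation and needs neither root systems nor the Deodhar--Dyer theorem on reflection subgroups. Its main step is a triangle inequality in the Cayley graph, which shows that the reflections $t$ for which $tw$ is a reflection, $w\neq 1$ being fixed, all lie in a subgroup generated by at most two reflections. The same step yields Dyer's theorem on maximal dihedral reflection subgroups.
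\end{abstract}

\maketitle

\section{Products of three reflections in Coxeter groups}\label{sec_1}

Throughout, $(W,S)$ is a Coxeter system, possibly of infinite rank, and $T$ is the set of its \emph{reflections}, the conjugates of the elements of $S$. An element of $W$ is \emph{odd} if it has image $-1$ under the homomorphism $W\to\{\pm1\}$ that sends $S$ to $-1$. All reflections are odd.

We work in the Cayley graph, with vertex set $W$ and edges $\{x,xs\}$ for $x\in W$ and $s\in S$. The \emph{label} of the edge $\{x,xs\}$ is the reflection $xsx^{-1}$, which exchanges its ends. Every reflection labels some edge, and left multiplication by $g\in W$ takes edges labelled $t$ to edges labelled $gtg^{-1}$. Paths may repeat edges, which are then counted with multiplicity.

The first two lemmas are classical (for the first, see \cite[Chapter~3]{Davis}). We include their proofs so that the argument is complete.

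\begin{lemma}\label{lem_wall}
For $x\in W$ and $t\in T$, every path from $x$ to $tx$ has an edge labelled $t$.
\end{lemma}

\begin{proof}
The path that spells a defining relator $(ss')^m$ from a vertex $y$ has successive labels $y(ss')^jsy^{-1}$, $0\leq j<2m$. This sequence has period $m$, so it contains $t$ an even number of times. Hence the parity of the number of edges labelled $t$ in a path depends only on its endpoints. Now take an edge $\{y,ty\}$ and a path $\pi$ from $x$ to $y$. Following $\pi$, then this edge, then $t\pi$ backwards, we go from $x$ to $tx$ through an odd number of edges labelled $t$.
\end{proof}

\begin{lemma}\label{lem_odd}
In a subgroup of $W$ generated by at most two reflections, every odd element is a reflection.
\end{lemma}

\begin{proof}
A shortest word in the generators for such an element is alternating and of odd length. It is therefore a palindrome, and represents a conjugate of its middle letter.
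\end{proof}

For $w\in W$, put
$$R_w:=\{t\in T \mid tw\in T\}.$$
Then
\begin{equation}\label{eq_stable}
wt\in R_w\quad\text{and}\quad trt\in R_w\qquad\text{for all } t,r\in R_w.
\end{equation}
Indeed, $wt=t(tw)t$ is a reflection, and $(tw)^2=1$ gives $(wt)w=t$. This proves the first claim. For the second, $(trt)w=trw^{-1}t=t(wr)^{-1}t\in T$.

The set $R_w$ and the next statement come from Gobet's paper \cite[Proposition~1.4]{Gobet}, where they are credited to H\'ee. There, $\langle R_w\rangle$ is first shown to be a Coxeter group by the theorem of Deodhar \cite{Deodhar} and Dyer \cite{Dyer_subgroups}, and its rank is then computed by an induction on palindromic reduced words. We bound the number of generators directly, by matching them with the middle edges of a single path.

\begin{prop}\label{prop_two}
If $w\neq 1$, then the group $\langle R_w\rangle$ is generated by at most two reflections.
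\end{prop}

\begin{proof}
Call an edge \emph{heavy} if its label is in $R_w$, and let $d(x,y)$ be the least number of heavy edges in a path from $x$ to $y$. The function $d$ is symmetric and satisfies the triangle inequality. By \eqref{eq_stable}, each $t\in R_w$ permutes the heavy edges, so $d(tx,ty)=d(x,y)$. For $x\in W$, set
$$A(x):=\{a\in R_w\mid d(x,ax)\leq 1\}.$$

\smallskip
\emph{Step 1: $A(1)$ generates $\langle R_w\rangle$.}
Let $\{x,y\}$ be an edge. If it is not heavy, then $d(x,y)=d(ax,ay)=0$ for all $a\in R_w$, so $A(y)=A(x)$. If it is heavy with label $t$, then $t\in A(x)$ and $A(y)=A(tx)=tA(x)t$. In both cases $\langle A(y)\rangle=\langle A(x)\rangle$. As the graph is connected, this subgroup is the same at every vertex. It contains each $t\in R_w$, because $t$ labels some edge.

\smallskip
\emph{Step 2: $A(1)$ has at most two elements.}
Fix a path $\gamma$ from $1$ to $w$ with $n:=d(1,w)$ heavy edges, and let $r_1,\dots,r_n$ be their labels, in order. Given $a\in A(1)$, consider $r:=wa\in R_w$. This reflection exchanges $a$ and $w$, and $r\neq a$ since $w\neq 1$.

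There is a path from $a$ to $1$ with at most one heavy edge. By Lemma~\ref{lem_wall} it has an edge labelled $a$, so it has none labelled $r$. Followed by $\gamma$, it becomes a path from $a$ to $ra=w$. By Lemma~\ref{lem_wall} again, $r=r_i$ for some $i$.

Say that $\gamma$ crosses its $i$-th heavy edge from $y$ to $ry$. The minimality of $\gamma$ and the invariance of $d$ under $r$ give
$$d(y,1)=i-1\qquad\text{and}\qquad d(y,a)=d(ry,w)=n-i.$$
Since $d(1,a)\leq1$, these two numbers differ by at most $1$, that is, $n\leq 2i\leq n+2$. This leaves at most two values for $i$, hence for $a=w^{-1}r_i$.
\end{proof}

Combining Proposition~\ref{prop_two} with Lemma~\ref{lem_odd} gives the statement needed in Section~\ref{sec_2}. It is an analogue of the three reflections theorem of plane geometry \cite{Bachmann}.

\begin{cor}\label{cor_three}
If $w\neq 1$ and $t_1,t_2,t_3\in R_w$, then $t_1t_2t_3\in T$. \qed
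\end{cor}

A \emph{dihedral reflection subgroup} is a subgroup generated by two distinct reflections. The following result was obtained by Dyer \cite[Corollary~3.18]{Dyer_thesis} by means of root systems, and reproved in \cite[Theorem~1.6]{Gobet}. We shall not use it, but it follows from Proposition~\ref{prop_two} as it does in \cite{Gobet}.

\begin{theorem}[Dyer]\label{thm_dyer}
Two distinct reflections $t,t'$ lie in exactly one maximal dihedral reflection subgroup of $W$, namely $\langle R_{tt'}\rangle$.
\end{theorem}

\begin{proof}
The set $R_{tt'}$ contains $t$ and $t'$, so $\langle R_{tt'}\rangle$ is dihedral by Proposition~\ref{prop_two}. Suppose that $t,t'\in\langle p,q\rangle$ with $p,q\in T$. By Lemma~\ref{lem_odd}, $ptt'$ and $qtt'$ are reflections. Thus $p,q\in R_{tt'}$, and $\langle p,q\rangle\subseteq\langle R_{tt'}\rangle$.
\end{proof}

\begin{rmq}
The set $A(1)$ plays the part of the canonical generators of \cite{Deodhar,Dyer_subgroups}, and Step~1 is the familiar argument that a reflection group is generated by the reflections in the walls of one chamber. Reflecting a portion of a path is also a standard device. The new point is Step~2. It takes place in the Cayley graph of $W$ itself, so no Coxeter structure on $\langle R_w\rangle$ is needed.
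\end{rmq}

\section{Application: intervals of length three in the absolute order are lattices}\label{sec_2}

Let $\ell_T(x)$ be the least number of reflections whose product is $x$. The \emph{absolute order} is the partial order on $W$ in which $x\leq_T y$ means $\ell_T(y)=\ell_T(x)+\ell_T(x^{-1}y)$, and its intervals are written $[u,v]_T$. When $S$ is finite, multiplying its elements in any order gives a \emph{Coxeter element} $c$, and $[1,c]_T$ is the associated poset of \emph{generalized noncrossing partitions}.

This poset is a lattice when $W$ is finite \cite{Bessis,BW}. For affine groups the answer depends on $W$ and $c$, and was worked out by Digne \cite{Dig1,Dig2} and McCammond \cite{McCammond}. Further non-lattices of rank four are given in \cite{Gobet_moved}. The interest of the question is that a lattice $[1,w]_T$ provides a quasi-Garside structure on its \emph{interval group}. This group has one generator $\mathbf{x}$ for each $x\in[1,w]_T$, and a relation $\mathbf{x}\mathbf{y}=\mathbf{z}$ whenever $xy=z$ and $x\leq_T z$.

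In rank three, Delucchi, Paolini and Salvetti \cite[Theorem~4.2]{DPS} established the lattice property of $[1,c]_T$ through hyperbolic geometry. Gobet \cite[Theorem~2.2]{Gobet} extended it to all intervals of length three in all Coxeter groups, using Theorem~\ref{thm_dyer}. More recently he gave another proof for $[1,c]_T$ in rank three, based on the Euler form and the transitivity of the Hurwitz action \cite{Gobet_moved}. We prove the general statement. The reduction to four elements forming a ``bowtie'' and the plan of contradicting $\ell_T(v)=3$ are those of \cite{Gobet}, but Corollary~\ref{cor_three} is now enough to conclude.

\begin{theorem}[Gobet]\label{thm_main}
In any Coxeter system $(W,S)$, if $u\leq_T v$ and $\ell_T(v)-\ell_T(u)=3$, then $[u,v]_T$ is a lattice. In particular, $[1,c]_T$ is a lattice whenever $|S|=3$ and $c$ is a Coxeter element.
\end{theorem}

\begin{proof}
Left multiplication by $u^{-1}$ is an isomorphism from $[u,v]_T$ onto $[1,u^{-1}v]_T$, so we may take $u=1$ and $\ell_T(v)=3$. Two elements without a join are incomparable and have at least two common upper bounds other than $v$. Dually, two elements without a meet are incomparable and have at least two common lower bounds other than $1$. So if $[1,v]_T$ is not a lattice, it contains reflections $a\neq b$ and elements $w\neq w'$ of reflection length $2$ such that both $a$ and $b$ lie below both $w$ and $w'$. In other words, $a,b\in R_w\cap R_{w'}$.

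Put $p:=wa$ and $p':=w'a$. By \eqref{eq_stable} we have $p\in R_w$ and $p'\in R_{w'}$, and $p\neq p'$. Since $w^{-1}v$ and $w'^{-1}v$ are reflections, so are their conjugates $r:=vw^{-1}$ and $r':=vw'^{-1}$, and
$$v=rpa=r'p'a.$$
We now apply Corollary~\ref{cor_three} to the nontrivial elements $w$, $w'$, $ab$ and $pp'$ in turn.
\begin{enumerate}
\item As $p,a,b\in R_w$, we get $pab\in T$, that is, $p\in R_{ab}$. Likewise $p'\in R_{ab}$.
\item As $a,p,p'\in R_{ab}$, we get $app'\in T$, that is, $a\in R_{pp'}$.
\item We also have $p\in R_{pp'}$, and $r\in R_{pp'}$ because $rpp'=r'$. Hence $v=rpa\in T$.
\end{enumerate}
This contradicts $\ell_T(v)=3$.

For the last assertion, we check that $\ell_T(c)=3$, where $c=s_1s_2s_3$. Otherwise $c$, being odd, is a reflection. By Lemma~\ref{lem_wall} it is then one of the labels $s_1$, $s_1s_2s_1$, $s_1s_2s_3s_2s_1$ of the path that spells $s_1s_2s_3$. In each case two of the $s_i$ would be equal.
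\end{proof}

As in \cite[Corollary~2.3]{Gobet}, there is a consequence for interval groups.

\begin{cor}
The interval group of $[1,w]_T$ is quasi-Garside for every $w\in W$ with $\ell_T(w)=3$.
\end{cor}

\begin{proof}
By \cite[Theorem~5.4]{Dig1}, it suffices that the left and right divisors of $w$ with respect to $\ell_T$ coincide and form a lattice. They coincide because $\ell_T$ is invariant under conjugation, and they form a lattice by Theorem~\ref{thm_main}.
\end{proof}

\end{document}
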